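\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\flux}{flux}

\title[An energy gap and the Viterbo restriction functor]
{An energy gap for Liouville sub-domains and the generalized
Viterbo restriction functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

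\begin{document}

\begin{abstract}
A theorem of Gao says that the Viterbo restriction functor extends to
the whole wrapped Fukaya category once its target is deformed by
Maurer--Cartan elements, and that the extension is the functor of the
graph correspondence. We give a short proof, valid over the integers.
The geometric input is that a Floer curve with output in the
sub-domain needs a definite amount of energy to leave it. This follows
from Stokes' theorem. One successive approximation lemma then yields
the Maurer--Cartan elements, the functor and the homotopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two ways of restricting to a sub-domain}

Let $U_0\subset M_0$ be a Liouville sub-domain, with completions $U$
and $M$, and assume $c_1(M)=0$. We call a Lagrangian $L$ in $M$ or $U$
\emph{admissible} if it is properly embedded, exact, cylindrical at
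infinity, graded and spin, and $\lambda|_L$ vanishes near
$\partial U_0$. Its primitive $f_L$ is then constant on each component
of $L\cap\partial U_0$, and $L\cap U_0$ has a completion
$L'\subset U$. If these constants all agree, $L$ is \emph{strongly
exact}. Strongly exact Lagrangians span a full sub-category
$\mathcal B(M)\subset\W(M)$, on which Abouzaid and Seidel \cite{AS},
following Viterbo \cite{Vit}, defined the restriction functor
\[
R:\mathcal B(M)\to\W(U),\qquad L\mapsto L'.
\]

The Liouville flow extends the inclusion of $U_0$ to an injective map
$i:U\to M$. Its graph $\Gamma\subset M^-\times U$ is a Lagrangian
correspondence, and quilted Floer theory gives a bimodule
\[
P_\Gamma(L,K)=CW^*(L,\Gamma,K).
\]
Here $K$ ranges over the category $\W^{mc}(U)$ of admissible
Lagrangians in $U$ equipped with Maurer--Cartan elements of positive
action. A \emph{graph correspondence functor} is an $A_\infty$-functor
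$\Theta_\Gamma:\W(M)\to\W^{mc}(U)$ that represents $P_\Gamma$.
The definition in \cite{Gao1} also allows immersed Lagrangians in the
target, but the compositions $L\circ\Gamma=i^{-1}(L)$ are embedded.

\subsection{Statement of the theorem}

The following combines Theorems 1.1, 1.2 and 1.3 of \cite{Gao2}.
Coefficients are in $\mathbb Z$.

\begin{theorem}\label{main}
Each admissible $L\subset M$ determines a Maurer--Cartan element $b_L$
of positive action on $L'$. Put $B=\{b_L\}$, and let
$\W(U;B)\subset\W^{mc}(U)$ be the full sub-category on the pairs
$(L',b_L)$. There is an $A_\infty$-functor
\[
R_B:\W(M)\to\W(U;B),\qquad L\mapsto(L',b_L),
\]
with the following properties.
\begin{enumerate}
\item If $L$ is strongly exact then $b_L=0$. The restriction of $R_B$
to $\mathcal B(M)$ is $R$.
\item $R_B$ represents $P_\Gamma$. Every graph correspondence functor
$\Theta_\Gamma$ is naturally isomorphic to $R_B$, and is homotopic to
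it once the representing objects are identified. In particular,
$\Theta_\Gamma$ is then homotopic to $R$ on $\mathcal B(M)$.
\item $B$ is canonical: up to filtration-preserving isomorphism,
$(L',b_L)$ does not depend on the auxiliary choices.
\end{enumerate}
\end{theorem}

\begin{remark}
We present wrapped categories by a directed category with continuation
elements, as in \cite{GPS1}, because the action is exactly additive
there. This model is quasi-equivalent to the quadratic one used in
\cite{Gao2}; see \cite[\S2.2]{Syl}. We define $R$ and $P_\Gamma$ in it
by their usual prescriptions, and do not write out chain-level
comparisons with their versions in other models. In \cite{Gao2} the
element $b_L$ is built from linearized Legendrian homology, which is
the subject of Theorem 1.4 there. We neither use nor reprove that
theorem. Our $b_L$ is characterized by (ii), and we give no formula
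for it in terms of symplectic field theory.
\end{remark}

\subsection{An energy gap}

We show that a Floer curve with output in $U_0$ stays in $U_0$ if its
energy is less than some $\hbar>0$ depending only on the Lagrangians
(Proposition~\ref{gap}). For strongly exact Lagrangians it always
stays there. Inside $U_0$ the correspondence $\Gamma$ is the diagonal,
so a quilt there is an ordinary disk. Thus $P_\Gamma(L,-)$ is the
Yoneda module of $L'$ up to terms that raise the action by $\hbar$.
Lemma~\ref{newton} absorbs these terms into $b_L$. Applied again, to
the length filtration, it gives the functor and the homotopy.

The argument needs no symplectic field theory, and hence none of the
regularity assumptions made for it in \cite{Gao2}. It also needs no
multiplihedra, immersed Floer theory, figure eight bubbles or virtual
chains. We take as known the standard transversality, gluing,
orientation and Gromov compactness theory for exact Floer polygons and
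quilts \cite{Sei,AS,WW}.

Several ingredients have precedents. Lemma~\ref{newton} is a version,
up to homotopy, of Fukaya's lemma on cyclic elements
\cite[Proposition 3.5]{Fuk}, which Gao adapted to action filtrations
in \cite{Gao1}. Action truncation is used to define $R$ in
\cite{Vit,Gao2}. The strongly exact case of Proposition~\ref{gap} is
the integrated maximum principle \cite[Lemma 7.2]{AS}; see also
\cite{CO}. What we add to it is the decomposition into arcs that gives
a gap in general. Ganatra, Pardon and Shende \cite{GPS2} use an action
filtration to turn certain Lagrangian cobordisms into twisted
complexes, which is close in spirit to our construction of $b_L$. They
also define a restriction functor under Weinstein hypotheses, which
Sylvan \cite{Syl} compares with $R$. A microsheaf description of
Viterbo restriction by a correspondence appears in \cite{LNS}. For
filtered telescopes adapted to a compact subset, see \cite{AGV}.

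\subsection{Structure of the paper}

Section 2 contains the algebra. Section 3 sets up the wrapped
categories and the bimodule, including a compactness estimate for
quilts. Section 4 proves the energy gap and recalls the Viterbo
functor. Section 5 proves Theorem~\ref{main}.

\section{Algebraic preliminaries}

\subsection{Filtrations and Maurer--Cartan elements}

Our $A_\infty$-categories are strictly unital, with the signs of
\cite{Sei}. A \emph{filtration} consists of decreasing exhaustive
filtrations $F^a$, $a\in\R$, on the morphism spaces, such that units
lie in $F^0$ and $m^d(F^{a_d},\dots,F^{a_1})\subset
F^{a_1+\dots+a_d}$. Put $F^{>0}=\bigcup_{a>0}F^a$. A filtered group
$V$ is \emph{complete} if $V=\varprojlim V/F^aV$.

If $\hom(Y,Y)$ is complete, a \emph{Maurer--Cartan element} on $Y$ is
an element $b\in F^{>0}\hom^1(Y,Y)$ with $\sum_d m^d(b,\dots,b)=0$.
The pair $(Y,b)$ is a new object, whose operations are obtained by
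inserting $b$ in all possible ways. We write $m^1_{b,\tilde b}$ for
the resulting differential on $\hom((Y,b),(Y,\tilde b))$.

\subsection{Correcting an approximate isomorphism}

Let $e\in F^0\hom^0(X,Y)$ satisfy $m^1e\in F^{>0}$. For an object $T$
put
\[
V(T)=\hom(X[1]\oplus Y,\,T),\qquad D=m^1+m^2(\,\cdot\,,e).
\]
If $e$ is closed, this is the complex $\hom(\Cone e,T)$. Call $T$ a
\emph{test object} if $V(T)$ and $\hom(T,T)$ are complete, and there
is a filtration-preserving operator $h$ of degree $-1$ on $V(T)$ such
that $Dh+hD-1$ raises the filtration by some $\epsilon>0$.

\begin{lemma}\label{newton}
Suppose that $Y$ is a test object.
\begin{enumerate}
\item There are a Maurer--Cartan element $b$ on $Y$ and an element
$e'\in e+F^{>0}$ that is closed as a morphism $X\to(Y,b)$.
\item For any such pair $(b,e')$, and any test object $T$ with a
Maurer--Cartan element $b_T$, the complex $\hom(\Cone e',(T,b_T))$ has
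a filtration-preserving contraction.
\item For two such pairs $(b,e')$ and $(\tilde b,\tilde e')$, we have
$b-\tilde b=m^1_{b,\tilde b}\,g$ for some $g\in F^{>0}\hom^0(Y,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard $\xi=e'+b$ as an element of degree one of $V(Y)$. The two
required equations together say that
$\Phi(\xi):=\sum_d m^d(\xi,\dots,\xi)$ vanishes. Let $D_\xi$ be the
linearization of $\Phi$ at $\xi$. Then $D_e=D$, and the
$A_\infty$-relations give $D_\xi\Phi(\xi)=0$.

Shrink $\epsilon$ so that $m^1e\in F^\epsilon$. For every
$\xi\in e+F^\epsilon$ we have $\Phi(\xi)\in F^\epsilon$, and
$D_\xi h+hD_\xi-1$ raises the filtration by $\epsilon$. If
$\Phi(\xi)\in F^a$ with $a\ge\epsilon$, then modulo $F^{a+\epsilon}$,
\[
\Phi\bigl(\xi-h\Phi(\xi)\bigr)\equiv\Phi(\xi)-D_\xi h\Phi(\xi)
\equiv hD_\xi\Phi(\xi)=0 .
\]
So the iteration $\xi\mapsto\xi-h\Phi(\xi)$, started anywhere in
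$e+F^\epsilon$, converges to a solution.

(ii) The complex is $V(T)$, with a differential $D'$ such that $D'-D$
raises the filtration by a positive amount. The chain map $D'h+hD'$ is
therefore inverted by a geometric series, and $h(D'h+hD')^{-1}$ is a
contraction.

(iii) Take $(T,b_T)=(Y,\tilde b)$ in (ii). By telescoping,
$D'(\xi-\tilde\xi)=\Phi(\xi)-\Phi(\tilde\xi)=0$. Hence
$\xi-\tilde\xi=D'y$ with $y\in F^{>0}$. Project this equation to the
quotient complex $\hom(Y,Y)$.
\end{proof}

\subsection{Representing functors}

Let $\mathcal A$ and $\mathcal A'$ be full sub-categories of an
$A_\infty$-category $\mathcal E$. A functor
$\Theta:\mathcal A\to\mathcal A'$ \emph{represents} the bimodule
$\hom_{\mathcal E}(\mathcal A,\mathcal A')$ if there is a natural
transformation $\tau$ from the inclusion of $\mathcal A$ to $\Theta$
whose components induce quasi-isomorphisms
$\hom(\Theta X,T)\to\hom(X,T)$ for all $T\in\mathcal A'$. By the Yoneda
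lemma, this amounts to a quasi-isomorphism of bimodules
$\hom(\Theta-,-)\to\hom(-,-)$.

\begin{corollary}\label{functor}
Suppose that for each $X\in\mathcal A$ we are given an object
$GX\in\mathcal A'$ and a closed morphism $e_X:X\to GX$ of degree zero,
such that $\hom(\Cone e_X,T)$ is contractible for all
$T\in\mathcal A'$.
\begin{enumerate}
\item $G$ extends to a representing functor, and $(e_X)$ extends to
its natural transformation. An extension already given on a full
sub-category of $\mathcal A$ can be kept.
\item Every representing pair $(\Theta,\tau)$ has $\Theta$ naturally
isomorphic to $G$. If $\Theta X=GX$ and $\tau_X=e_X$ for all $X$, then
$\Theta$ is homotopic to $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the convolution $A_\infty$-category whose objects are the maps
$\operatorname{ob}\mathcal A\to\operatorname{ob}\mathcal E$. A morphism
$G_0\to G_1$ is a family of multilinear maps
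\[
\hom(X_{d-1},X_d)[1]\otimes\dots\otimes\hom(X_0,X_1)[1]
\to\hom(G_0X_0,G_1X_d),\qquad d\ge0 .
\]
The operations come from those of $\mathcal E$, and $m^1$ also includes
precomposition with the bar differential of $\mathcal A$. The
filtration by the length $d$ is complete. Maurer--Cartan elements are
exactly $A_\infty$-functors, and closed morphisms between them are
natural transformations.

Apply Lemma~\ref{newton} to the morphism $e=(e_X)$ from the inclusion
functor to the object map $G$. Every map to
$\operatorname{ob}\mathcal A'$ is a test object. Indeed, let $h$ be
postcomposition with the given contractions. It anticommutes with
precomposition by the bar differential, so $Dh+hD-1$ raises length.
This gives the extension. To keep a given partial extension, extend it
by zero and start the iteration there. On inputs from the sub-category
$\Phi$ vanishes, so those components never change.

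By Lemma~\ref{newton}(ii), $\tau$ factors up to a coboundary through a
natural transformation $G\to\Theta$. Its components induce
isomorphisms on $H^*\hom(-,T)$ for all $T\in\mathcal A'$, so they are
isomorphisms. The last claim is Lemma~\ref{newton}(iii), whose
conclusion is here the definition of a homotopy \cite[(1h)]{Sei}.
\end{proof}

\subsection{Telescopes}

Adjoin countable direct sums to a filtered category by setting
\[
F^a\hom\Bigl(\bigoplus_jX_j,\bigoplus_kY_k\Bigr)
=\prod_j\bigoplus_kF^a\hom(X_j,Y_k),\qquad \hom=\bigcup_aF^a\hom .
\]
Thus morphisms are matrices with finitely many entries for each $j$.
Such a space is complete if, for each $j$, the filtration on
$\bigoplus_k\hom(X_j,Y_k)$ is bounded above.

Suppose given objects $X_1,X_2,\dots$ and closed morphisms
$c_{jk}\in F^0\hom^0(X_j,X_k)$ for $j<k$, with
\begin{equation}\label{compose}
[c_{kl}]\,[c_{jk}]=[c_{jl}]\quad\text{in }H^0F^0 .
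\end{equation}
For an infinite set $I$ of indices, the \emph{telescope} $\Tel_I$ is
the cone of $1-c$ on $\bigoplus_{j\in I}X_j$, where $c$ consists of
the $c_{jk}$ for consecutive $j,k\in I$.

\begin{lemma}\label{cofinal}
For any two infinite sets $I,I'$, there is a closed morphism
$e:\Tel_I\to\Tel_{I'}$ in $F^0$ whose cone is zero in $H^0F^0$. In
particular, $\hom(\Cone e,T)$ has a filtration-preserving contraction
for every $T$.
\end{lemma}

\begin{proof}
Work in the category $F^0$. The long exact sequences of a cone show
that $H^0\hom(\Tel_I,T)$ surjects onto
$\varprojlim_{j\in I}H^0\hom(X_j,T)$, and that
\[
H^*\hom(X_j,\Tel_I)=\varinjlim_{k\in I}H^*\hom(X_j,X_k).
\]
Let $e$ lift the compatible classes $X_j\to\Tel_{I'}$ given by the
$c_{jk}$. By cofinality, $\hom(X_j,\Cone e)$ is acyclic for every $j$.
Products of acyclic complexes are acyclic, and $\Cone e$ is a finite
iterated cone of sums of the $X_j$. So $\hom(\Cone e,\Cone e)$ is
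acyclic. Composition with a primitive of the unit gives the
contraction.
\end{proof}

\section{The wrapped categories and the graph bimodule}

\subsection{Geometric setup}

Let $Z$ be the Liouville field. Let $r$ and $r_M$ be the radial
coordinates of $U$ and $M$, equal to $1$ on $\partial U_0$ and
$\partial M_0$. For a function $F$, define $X_F$ by
$\omega(\cdot,X_F)=dF$, let $\phi_F$ be its time-one map, and put
$F^\natural=F-ZF$. Choose $\epsilon_0\in(0,1]$ so that $i$ embeds
$\{r\le1+2\epsilon_0\}$ in the interior of $M_0$. We regard this set as
lying in both manifolds, and put $N=\{1\le r\le1+\epsilon_0\}$.

Fix once and for all a function $H$ on the complement of
$\operatorname{int}U_0$ in each manifold, with $H=r-1$ on $N$. On $U$
it is a convex function of $r$, equal to $r^2+\text{const}$ at
infinity. On $M$ it is a nondecreasing function of $r$ for
$r\le1+2\epsilon_0$ and is constant on the rest of $M_0$. Outside
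$M_0$ it is a nondecreasing function of $r_M$, equal to
$r_M+\text{const}$ at infinity. Fix also a function $Q$ of $r_M$ that
vanishes on $M_0$ and equals $r_M^2$ at infinity.

Take countable collections of admissible Lagrangians in $M$ and in
$U$, the second containing $L'$ for every $L$ in the first. List their
members in one sequence $\Lambda_1,\Lambda_2,\dots$, so that each
member $\Lambda$ occupies an infinite set $I_\Lambda$ of places. Put
$p_k=1+\sup|f_{\Lambda_k}|$. We make the following auxiliary choices by
induction on $k$.
\begin{enumerate}[label=(\alph*)]
\item A number $0<\delta_k\le\delta_{k-1}/4$, where $\delta_0=1$.
\item A generic number $t_k>0$ such that $w_{jk}:=t_k-t_j$ satisfies
\begin{equation}\label{growth}
\tfrac12w_{jk}>p_j+p_k+C_j+2\qquad\text{for all }j<k .
\end{equation}
Here $C_j\ge0$ is an upper bound for $(Q-H_j)^\natural$ if
$\Lambda_j\subset M$, and $C_j=0$ otherwise.
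\item A smooth function $H_k$ on the manifold containing $\Lambda_k$,
equal to $t_kH-\delta_k$ outside $U_0$. On $U_0$ it is a convex
function of $r$, constant for $r\le\frac12$, with values in
$[-2\delta_k,-\delta_k]$.
\item A generic small function $\eta_k$, with compact support disjoint
from $N$ and $|\eta_k|\le\delta_k/4$. Put
$X_k=\phi_{\eta_k}(\Lambda_k)$, with the transported primitive $f_k$.
Then $f_k=f_{\Lambda_k}$ on $N$, and we may assume $|f_k|\le p_k$.
\end{enumerate}
The flows of the $H_k$ and $Q$ commute. They preserve $U_0$ and the
level sets of $r$ in $N$.

\subsection{Chords}

Let $j<k$. If $X_j$ and $X_k$ lie in the same manifold, a \emph{chord}
is a time-one trajectory of $H_k-H_j$ from $X_j$ to $X_k$. If
$X_j\subset M$ and $X_k\subset U$, a chord is a generalized chord for
$(X_j,\Gamma,X_k)$. It consists of a time-one trajectory of $Q-H_j$
from $X_j$ to a point $i(y)$, and one of $H_k$ from $y$ to $X_k$. Both
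of these Hamiltonians grow quadratically. In either case the action is
\[
A(x)=\int_xF^\natural\,dt+f_k(\text{end})-f_j(\text{start}),
\]
where $F$ is the Hamiltonian being followed. A chord lies either
entirely in $U_0$ or entirely outside it, and is called \emph{inner}
or \emph{outer} accordingly. Inner generalized chords correspond to
inner chords of $H_k-H_j$, with the same actions.

A \emph{generator} is a chord with $A(x)\ge-\frac12w_{jk}$.

\begin{lemma}\label{chords}
No generator lies in $N$. If $X_k\subset U$, all generators are inner.
Inner chords have action at most $t_j+1+p_j+p_k$.
\end{lemma}

\begin{proof}
We have $H^\natural=-1$ on $N$, and $H^\natural\le-1$ on
$U\setminus U_0$ by convexity. So a chord in $N$, or an outer chord
ending in $U$, has action at most $-w_{jk}+1+C_j+p_j+p_k$. By
\eqref{growth} it is not a generator. On $U_0$ we have
$H_k^\natural\le0$ and $H_j^\natural\ge-t_j-1$.
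\end{proof}

For generic $t_k$ there are no chords near infinity in $M$, so the
generators form a compact set disjoint from $N$. For generic $\eta_k$
they are nondegenerate, as are all inner chords, and no three of the
Lagrangians $\phi_{H_k}^{-1}X_k$ meet at a point corresponding to a
generator.

\subsection{Disks and quilts}

Let $S$ be a disk with one output and $d\ge1$ inputs, whose boundary
components are labeled by $X_{k_0},\dots,X_{k_d}$ with
$k_0<\dots<k_d$. We require the labels in $M$ to precede those in $U$.
If both kinds occur, $S$ is a \emph{quilt}. It is then identified with
$\R\times[-1,1]$ minus boundary punctures, with the output at $-\infty$
and the mixed input at $+\infty$. The lower half maps to $M$, the upper
half maps to $U$, and the seam $\R\times\{0\}$ maps to $\Gamma$.

A Floer datum consists of two objects. The first is a linear
combination $\bH$ of the $H_k$ and $Q$ whose coefficients are functions
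on $S$. It equals $H_k$ along the boundary labeled $X_k$. On an
ordinary end it depends only on $t$ and runs linearly from $H_j$ to
$H_k$. On a quilt it equals $Q$ on $\R\times[-\frac12,0]$ and $0$ on
$\R\times[0,\frac12]$. On a quilted end it depends only on $t$, and
runs monotonically along the segments from $H_j$ to $Q$ and from $0$
to $H_k$.

The second is a family $J$ of compatible almost complex structures. It
satisfies $dr\circ J=-\lambda$ on $N$, and is cylindrical and of
contact type at infinity. On a quilt, the restrictions to $U_0\cup N$
form one smooth family across the seam. We choose the data
consistently with gluing, as in \cite[\S9]{Sei}.

Put $\bK=d_S\bH$, and consider solutions of $(du-X_{\bK})^{0,1}=0$.
Since the Hamiltonians commute, the form
\[
\theta=u^*\lambda-\bK(u)
\]
has as its differential the energy density
$\frac12|du-X_{\bK}|^2$. Hence the energy is
\begin{equation}\label{energy}
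E(u)=\int_Sd\theta=A(\text{output})-\sum A(\text{inputs}).
\end{equation}
The weights $w_{jk}$ are additive. So if the inputs are generators,
then so are the output and every chord at which breaking can occur.

\begin{lemma}\label{compact}
The solutions with given generators as asymptotics stay in a compact
set.
\end{lemma}

\begin{proof}
For disks this is the integrated maximum principle
\cite[Lemma 7.2]{AS}, \cite[Appendix B]{Abo}. The same principle
applies to each half of a quilt once the image of the seam is bounded.
To bound it we use a variant of the monotonicity argument \cite{Sik}
that does not require $\Gamma$ to have bounded geometry. Below,
$C,c,q>0$ are constants independent of the solution. Let
$\varphi_M,\varphi_U\ge1$ be smooth functions equal to $r_M,r$ at
infinity. On each manifold $|\lambda|$ and $|d\varphi|$ are at most
$C\sqrt\varphi$, and $\varphi_M\circ i\le C\varphi_U$.

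\emph{Step 1.} Outside a bounded number of $s$-intervals of bounded
length, the strip has no punctures and $\bH$ has the form prescribed on
a quilted end. As $E(u)$ is fixed, every interval of length $C$ contains
a slice $\{s\}\times[-1,1]$ of this kind with
$\|\partial_su\|_{L^2}\le1$. On each half of that slice, $\sqrt\varphi$
varies by at most $C$. Let $m$ be the maximum of $\varphi_U$ on the
upper half. The function $(Q-H_j)^\natural$ is bounded above, and
$H_k^\natural=-t_kr^2+\text{const}$ at infinity. So the action of the
slice is at most $C\sqrt m-cm^2$. It is also at least the total action
of the inputs to its right. Hence these slices have bounded image.

Fold the region between two consecutive such slices, putting
$v(s,t)=(u(s,-t),u(s,t))$ for $0\le t\le t_*$. By Fubini's theorem we
can choose $t_*\in[\frac14,\frac12]$ so that $v(\cdot,t_*)$ has bounded
length. Then $v$ is a holomorphic rectangle in $M^-\times U$, with one
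side on $\Gamma$ and three sides in a fixed compact set.

\emph{Step 2.} Let $\varphi=\varphi_M+\varphi_U$. Let $\lambda$ and $J$
now denote the product structures on $M^-\times U$, so that
$\lambda|_\Gamma=0$. Give the rectangle the metric induced by $v$. For
a large regular value $\rho$, let $\alpha(\rho)$ be the area of
$\{\varphi\circ v\ge\rho\}$. Let $\ell$ be the length of the level
curve, and $\beta$ the integral of $|\nabla(\varphi\circ v)|$ along it.
By Stokes' theorem, $\alpha$ is the integral of $\lambda$ over the level
curve. The form $\lambda+d\varphi\circ J$ is bounded, being a sum of
compactly supported forms on the factors. Together with the coarea
formula and Cauchy--Schwarz, this gives
\[
\alpha+\beta\le C\ell,\qquad \ell^2\le\beta\,|\alpha'| .
\]
Hence $\alpha\le\frac14C^2|\alpha'|$, and
$\alpha(\rho)\le Ce^{-c\rho}$.

\emph{Step 3.} In $M_0\times U_0$, every loop and every arc with ends
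on $\Gamma$ satisfies the isoperimetric inequality
$|\int\lambda|\le C(\text{length})^2$. The Liouville flow for time
$-\log\rho$ preserves $\Gamma$ and takes $\{\varphi\le\rho\}$ into
$M_0\times U_0$. Its Lipschitz constant is at most a power of $\rho$,
because $\nabla Z$ is bounded. Therefore $\alpha\le C\rho^q\ell^2$.
The coarea formula also gives $\ell\le C\sqrt\rho\,|\alpha'|$. So
$-(\sqrt\alpha)'\ge c\rho^{-(q+1)/2}$ wherever $\alpha>0$. If
$\alpha(\rho+1)>0$, it follows that $\alpha(\rho)\ge c\rho^{-q-1}$.
For $\rho$ beyond a uniform bound this contradicts Step 2. Thus
$\varphi\circ v$ is uniformly bounded.
\end{proof}

Exactness excludes bubbling. Transversality is achieved by varying $J$
away from $N$, near the output, as in \cite[\S8]{AS}. This also covers
quilted strips: $\Gamma$ is the graph of a local diffeomorphism, so by
unique continuation one half is independent of $s$ only if the other
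is. Along the seam, $di$ glues the two pulled-back tangent bundles into
one bundle on $S$. We use this to grade and orient quilts as we do
disks; that is, $\Gamma$ carries the brane structure of the diagonal.

\begin{definition}
The filtered $A_\infty$-category $\cC$ has objects $X_k$. For $j<k$,
the group $\hom(X_j,X_k)$ is spanned by the generators and filtered by
action; it is zero if $X_j\subset U$ and $X_k\subset M$. We set
$\hom(X_k,X_k)=\mathbb Z\cdot1$, and $\hom(X_j,X_k)=0$ for $j>k$. The
operations count rigid solutions.

The \emph{local category} $\cD$ is the result of the same construction
carried out in $U$ for the sequence $\Lambda_k'$, with $H$ replaced by
$r-1$ and $\eta_k$ by $\eta_k|_{U_0}$. For labels that occur in $\cC$
we use the same domains, with the seam forgotten, and the same data
over $U_0\cup N$.
\end{definition}

In $\cD$, the family $\bH$ follows a nonlinear path from $H_j$ to
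$H_k$ on some ends. A gauge transformation by the commuting flows makes
the path linear without changing actions.

\subsection{Continuation elements}

Let $j<k$ and $\Lambda_j=\Lambda_k=\Lambda$, in $\cC$ or in $\cD$. Let
$(H_t,\eta_t)$ be the linear path from $(H_j,\eta_j)$ to
$(H_k,\eta_k)$. Applying $\phi_{\eta_t}^{-1}$ identifies the Floer
complex of $(X_j,X_k)$, with its actions, with that of
$(\Lambda,\Lambda)$ for a Hamiltonian
\[
G_t=\dot H_t\circ\phi_{\eta_t}+g_t,\qquad
|g_t|\le\|\dot\eta_t\|_{C^0},\quad g_t|_N=0 .
\]
By (a), (c) and (d), we have
$\dot H_t\ge\delta_j/2\ge\|\dot\eta_t\|_{C^0}$, and
\begin{equation}\label{positive}
G_t\ge0,\qquad G_t\ge w_{jk}(\rho-1)\ \text{ outside }\{r<\rho\}
\quad(1\le\rho\le1+\epsilon_0).
\end{equation}

A \emph{cap} is a solution on the disk with one output and boundary on
$\Lambda$, for $\bK=\chi(s)G_t\,dt$. Here $\chi$ is supported on the
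end, and decreases from $1$ near the output to $0$. For a cap, $d\theta$
is the energy density plus $|\chi'|G_t\,ds\wedge dt$. So it is still
nonnegative, and we define $E(u)$ by \eqref{energy}. Counting caps
gives the \emph{continuation element} $c_{jk}\in F^0\hom^0(X_j,X_k)$.
We again use the same data over $U_0\cup N$ in $\cC$ and in $\cD$.

By the usual gluing argument, multiplication by $c_{jk}$ is a monotone
continuation map. In particular, $[c_{kl}][c_{jk}]$ is given by the caps
for the concatenated path. The paths with fixed ends and
$\dot H_t\ge\|\dot\eta_t\|_{C^0}$ form a convex set, and each has
$G_t\ge0$. So the concatenation deforms to the linear path through caps
of nonnegative action, and \eqref{compose} holds.

\begin{definition}
Identify each Lagrangian $\Lambda$ with the telescope
$\Tel_{I_\Lambda}$ over $\cC$. The \emph{wrapped Fukaya categories}
$\W(M)$ and $\W(U)$ are the full sub-categories on these telescopes,
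and $P_\Gamma(L,K)=\hom(L,K)$.
\end{definition}

By Lemma~\ref{chords}, every morphism space with target in $\W(U)$ is
complete. We may therefore equip the objects of $\W(U)$ with
Maurer--Cartan elements. This defines $\W^{mc}(U)$ and extends
$P_\Gamma$ to it. In Section~\ref{usual} we check that these complexes
compute the usual groups.

\section{Curves leaving the sub-domain}

\subsection{The energy gap}

\begin{proposition}\label{gap}
Fix finitely many Lagrangians $\Lambda$. Let $u$ be a disk, quilt or
cap with labels in the sets $I_\Lambda$, whose inputs are generators and
whose output is inner.
\begin{enumerate}
\item If these Lagrangians are strongly exact, or if $u$ is a curve of
$\cD$, then $u$ lies in $U_0$.
\item There is $\hbar>0$, depending only on $N$ and these Lagrangians,
such that $u$ lies in $U_0$ whenever $E(u)<\hbar$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\epsilon\le\epsilon_0$ so that $\lambda$ vanishes on the given
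Lagrangians over $\{1\le r\le1+\epsilon\}$. Where $u$ takes values in
the interior of $U_0\cup N$, it is smooth across the seam by elliptic
regularity. Let $\rho\in(1,1+\epsilon)$ be a regular value of $r\circ u$
on $S$ and on $\partial S$. Let $\Sigma\subset S$ be the set mapped
outside $\{r<\rho\}$. By Lemma~\ref{chords}, the level curve
$\{r\circ u=\rho\}$ is compact. Since the output is inner, this curve is
nonempty if $\Sigma$ is.

On $N$ we have $\bK=r\gamma-\gamma_0$, for one-forms $\gamma,\gamma_0$
on $S$ that vanish along $\partial S$. Put
$\hat\theta=\theta-\gamma_0$ on all of $S$. We need three properties of
this form.

First,
\begin{equation}\label{dtheta}
d\hat\theta\ge0\ \text{ on }S,\qquad
d\hat\theta\le\frac{\rho}{\rho-1}\,d\theta\ \text{ on }\Sigma .
\end{equation}
For disks and quilts this holds because $\gamma_0$ is closed. For caps,
$\gamma_0=(w_{jk}+\delta_k-\delta_j)\chi\,dt$, and it follows from
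\eqref{positive}.

Second, in Stokes' formula for $\hat\theta$, the action of an input $x$
from $X_j$ to $X_k$ is replaced by
\begin{equation}\label{shifted}
\hat A(x)=A(x)+w_{jk}+\delta_k-\delta_j>p_j+p_k+1 .
\end{equation}
The inequality follows from \eqref{growth}, since $x$ is a generator.

Third, along the level curve,
$\hat\theta=\lambda(du-X_{\bK})=-d(r\circ u)\circ j_S$, where $j_S$ is
the complex structure of $S$. So the integral of $\hat\theta$ over any
component of this curve, oriented as part of $\partial\Sigma$, is
negative. We call its absolute value the \emph{flux}. We write
$\flux(\Sigma)$ for the sum over all components.

(i) In the strongly exact case, subtract from each primitive its
constant value along $\partial U_0$. By \eqref{shifted}, the numbers
$\hat A(x)$ remain positive. Stokes' theorem gives
\[
\int_\Sigma d\hat\theta+\flux(\Sigma)
=-\sum_{\text{inputs in }\Sigma}\hat A(x)\le0 ,
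\]
so $\Sigma$ is empty. Letting $\rho\to1$ shows that $u$ lies in $U_0$.
Without strong exactness, the same computation proves the following.
\begin{itemize}
\item[$(*)$] If all inputs are inner, and $\lambda$ vanishes on the
Lagrangians at all points of $u(\partial S)\setminus U_0$, then $u$
lies in $U_0$.
\end{itemize}
This covers the curves of $\cD$.

(ii) Let $\mathsf D$ be the finite set consisting of $0$ and the
differences $f_\Lambda(y)-f_\Lambda(y')$, for
$y,y'\in\Lambda\cap\partial U_0$. Only finitely many positive numbers
have the form
\begin{equation}\label{discrete}
d_0-d_1-\dots-d_n,\qquad n\ge0,\quad d_0,\dots,d_n\in\mathsf D,\quad
d_1,\dots,d_n\ge0 .
\end{equation}
Let $\kappa\in(0,1]$ be a lower bound for them, and put
$\hbar=\kappa\epsilon/8$. Suppose $E(u)<\hbar$.

On $N$ we have $dr(X_{\bK})=0$ and $|dr|^2=r\le2$. So $|d(r\circ u)|^2$
is at most twice the energy density. By the coarea formula,
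\[
\int_{1+\epsilon/2}^{1+\epsilon}\flux(\Sigma)\,d\rho\le2E(u).
\]
Using also \eqref{dtheta}, we find a regular value
$\rho\ge1+\epsilon/2$ for which
\begin{equation}\label{small}
\int_\Sigma d\hat\theta+\flux(\Sigma)\le\frac{8E(u)}{\epsilon}<\kappa .
\end{equation}

The level curve consists of circles and arcs. Each arc $\sigma$ cuts $S$
in two; let $S_\sigma$ be the side not containing the output. Traverse
$\partial S\cap S_\sigma$ in the boundary orientation, and let
$\Delta(\sigma)$ be the value of the primitive at its last point minus
the value at its first point. By Stokes' theorem and \eqref{small},
\[
0\le\int_{S_\sigma}d\hat\theta
<\Delta(\sigma)+\kappa-\sum_{\text{inputs in }S_\sigma}\hat A(x).
\]
If $S_\sigma$ contained an input, the right side would be negative by
\eqref{shifted}. So it contains none, and both ends of $\sigma$ lie on
the same Lagrangian. Thus $\Delta(\sigma)\in\mathsf D$ and
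$\Delta(\sigma)>-\kappa$. Since $\mathsf D=-\mathsf D$, this forces
\[
\Delta(\sigma)\ge0\qquad\text{for every arc }\sigma .
\]
An outer input would be separated from the output by an arc, so all
inputs are inner.

Suppose that $\Sigma$ has a component $\Sigma_0$. By \eqref{small}, the
number $\int_{\Sigma_0}d\hat\theta+\flux(\Sigma_0)$ lies in
$(0,\kappa)$. If $\partial\Sigma_0$ contains no arc of the level curve,
this number is zero by Stokes' theorem, a contradiction. Otherwise,
since $S$ is a disk, exactly one of these arcs, say $\sigma_0$,
separates $\Sigma_0$ from the output. Let $\sigma_1,\dots,\sigma_n$ be
the others. Then $\Sigma_0$ is obtained from $S_{\sigma_0}$ by removing
$S_{\sigma_1},\dots,S_{\sigma_n}$ and some interior disks. Hence
\[
\int_{\Sigma_0}d\hat\theta+\flux(\Sigma_0)
=\Delta(\sigma_0)-\Delta(\sigma_1)-\dots-\Delta(\sigma_n).
\]
This has the form \eqref{discrete}, so it cannot lie in $(0,\kappa)$.
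Therefore $\Sigma$ is empty, and $(*)$ completes the proof.
\end{proof}

Let $\pi$ be the map from morphisms of $\cC$ to morphisms of $\cD$ that
discards outer generators. Extend it to telescopes entry by entry, and
write $\pi\Lambda$ for $\Tel_{I_\Lambda}$ formed in $\cD$.

\begin{corollary}\label{local}
The map $\pi$ is a filtered isomorphism on every morphism space with
target in $\W(U)$. On any finite set of Lagrangians, the difference
\[
\pi m^d(x_d,\dots,x_1)-m^d(\pi x_d,\dots,\pi x_1)
\]
raises the filtration by some $\hbar>0$. It vanishes if the Lagrangians
are strongly exact.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{chords}. The curves of $\cC$
that lie in $U_0$ are exactly the curves of $\cD$ with the same labels,
and they have the same signs. By Proposition~\ref{gap}, every other
curve with inner output has energy at least $\hbar$, and there is no such
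curve in the strongly exact case. This applies both to the operations
and to the continuation elements that enter the telescopes.
\end{proof}

\subsection{The Viterbo restriction functor}\label{viterbo}

For any admissible $L\subset M$, the objects $\pi L$ and $\pi L'$ are
two telescopes in $\cD$ for the same Lagrangian $L'$. Lemma~\ref{cofinal}
gives a filtered isomorphism
\begin{equation}\label{eL}
e_L:\pi L\to\pi L' .
\end{equation}
Now let $L$ range over $\mathcal B(M)$. By Corollary~\ref{local}, $\pi$
is a strict functor on the objects $L$ and $L'$, and it identifies the
full sub-category on the $\pi L'$ with a full sub-category of $\W(U)$.
By Corollary~\ref{functor}, the assignment $\pi L\mapsto\pi L'$ extends
to a functor $\iota$, and the $e_L$ extend to a natural isomorphism
$\mathbf e$ from the inclusion to $\iota$. The functor $\iota$ merely
passes from one cofinal sequence to another.

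\begin{definition}
The \emph{Viterbo restriction functor} is
$R=\iota\circ\pi:\mathcal B(M)\to\W(U)$.
\end{definition}

This is Viterbo's prescription: use Hamiltonians that are small on $U_0$
and steep along its boundary, and discard the outer chords. In
\cite[\S3]{Gao2} one first applies a continuation functor to reach such
Hamiltonians, whereas here $\W(M)$ is presented by them from the start.
There and in \cite{AS}, the sub-domain is also shrunk by the Liouville
flow. Shrinking only rescales the curves inside it, and serves to make
the projection compatible with the operations. For us,
Proposition~\ref{gap}(i) does this directly.

\subsection{Comparison with the usual Floer groups}\label{usual}

This subsection justifies our definitions and is not used in Section 5.
For $j\in I_\Lambda$, put $V_j=\hom(X_j,\tilde\Lambda)$. This is the
homotopy colimit over $k\in I_{\tilde\Lambda}$ of the complexes
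$\hom(X_j,X_k)$. On each $F^a$, the truncation $A\ge-\frac12w_{jk}$ is
vacuous for large $k$. So $V_j$ computes $HW^*(\Lambda,\tilde\Lambda)$
if both Lagrangians lie in one manifold, and
$HW^*(\Lambda,\Gamma,\tilde\Lambda)$ in the mixed case.

\begin{lemma}
The restriction $\hom(\Lambda,\tilde\Lambda)\to V_j$ is a
quasi-isomorphism, provided in the mixed case that $j$ is large.
\end{lemma}

\begin{proof}
Call a filtered complex $\nu$-acyclic if every cycle in $F^a$ bounds in
$F^{a-\nu}$. In a single manifold, or in $\cD$, the complex $V_j$ is a
colimit over Hamiltonians that are $O(\delta_j)$ on $U_0$ and grow
without bound outside it. For $j'>j$, continuation maps compare $V_{j'}$
and $V_j$ in both directions, with a loss of action $O(\delta_j)$. So
the cone of $V_{j'}\to V_j$ is $\nu$-acyclic with $\nu=O(\delta_j)$,
uniformly in $j'$.

In the mixed case, the cone is complete, and its differential $D$
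differs from the differential $D_0$ in $\cD$ by terms raising the
filtration by $\hbar$. Take $j$ so large that $\nu<\hbar$. Given a
$D$-cycle $z\in F^a$, solve $D_0y=D_0z$ with $y\in F^{a+\hbar-\nu}$, and
then $D_0x=z-y$ with $x\in F^{a-\nu}$. Then $z-Dx\in F^{a+\hbar-\nu}$.
Iterating shows that this cone is also $\nu$-acyclic.

Finally, $F^a\hom(\Lambda,\tilde\Lambda)$ is the homotopy limit of the
$F^aV_{j'}$. By the Milnor exact sequence, the cone of the restriction
map is $2\nu$-acyclic, hence acyclic.
\end{proof}

In a single manifold, then, the cones of the continuation elements and
of the maps $X_j\to\Lambda$ are left orthogonal to all telescopes.
Dividing by these cones leaves morphisms between telescopes unchanged,
and identifies $X_j$ with $\Lambda$. Thus the telescopes present the
localization at continuation elements, which is the wrapped Fukaya
category of \cite[\S3.5]{GPS1}.

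\section{Proof of the theorem}

\subsection{Construction of the Maurer--Cartan element}

Let $L\subset M$ be admissible and let $K\in\W(U)$. By
Corollary~\ref{local}, $\pi$ identifies the complete filtered groups
\[
\hom_{\cC}(L[1]\oplus L',K)=\hom_{\cD}(\pi L[1]\oplus\pi L',\pi K).
\]
In particular, the morphism $e_L$ of \eqref{eL} becomes an element of
$F^0P_\Gamma(L,L')$. In $\cD$ it is closed, and the displayed complex
has a filtration-preserving contraction $h$ by Lemma~\ref{cofinal}.

Apply Corollary~\ref{local} to $L$, $L'$ and $K$. In $\cC$ we get
$m^1e_L\in F^\hbar$, and $Dh+hD-1$ raises the filtration by $\hbar$. So
every $K$, including $L'$, is a test object for $e_L$.
Lemma~\ref{newton} provides a Maurer--Cartan element $b_L$ and a closed
morphism
\[
e_L':L\to(L',b_L)
\]
such that
\begin{equation}\label{universal}
\hom(\Cone e_L',T)\ \text{ has a filtration-preserving contraction for
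all }T\in\W^{mc}(U).
\end{equation}
If $L$ is strongly exact, $e_L$ is already closed in $\cC$. The iteration
started at $e_L$ is then constant, so $b_L=0$ and $e_L'=e_L$.

\subsection{Equivalence of the functors}

By \eqref{universal}, Corollary~\ref{functor} applies with
$\mathcal A=\W(M)$, $\mathcal A'=\W^{mc}(U)$ and the morphisms $e_L'$.

On $\mathcal B(M)$ an extension is already at hand. Among strongly exact
objects, $\pi$ is a strict functor, and it is bijective on morphisms with
target in $\W(U)$. So the natural transformation $\mathbf e$ of
Section~\ref{viterbo} pulls back under $\pi$ to a natural transformation
from the inclusion of $\mathcal B(M)$ to $R$, with components $e_L$.

By Corollary~\ref{functor}(i), $R$ extends to a functor $R_B$ on all of
$\W(M)$ that sends $L$ to $(L',b_L)$ and represents $P_\Gamma$. By
Corollary~\ref{functor}(ii), every graph correspondence functor
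$\Theta_\Gamma$ is naturally isomorphic to $R_B$. It is homotopic to
$R_B$ when its representing objects are taken to be the $(L',b_L)$, with
the morphisms $e_L'$. This proves parts (i) and (ii) of
Theorem~\ref{main}.

\subsection{Independence of choices}

Property \eqref{universal} says that, in $H^0F^0$, every morphism from
$L$ to an object of $\W^{mc}(U)$ factors uniquely through $e_L'$. It
therefore determines $(L',b_L)$ up to a unique filtered isomorphism
compatible with $e'_L$. This disposes of the choices of $e_L$ and $h$.

Now take two systems of choices (a)--(d) and Floer data. By comparing
each with a generic third one, we may assume that they are in general
position. Select terms alternately from the two sequences, so that each
Lagrangian is selected infinitely often from each, going far enough out
at every step for (a) and (b) to hold. Extend the Floer data to the mixed
tuples. The result is a system that shares a cofinal subsystem with each
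of the given ones.

It remains to compare a system with a cofinal subsystem. By
Lemma~\ref{cofinal}, their telescopes are filtered isomorphic.
Lemma~\ref{newton} carries Maurer--Cartan elements along these
isomorphisms. This identifies the categories $\W(M)$ and $\W^{mc}(U)$
and the bimodule $P_\Gamma$. By \eqref{universal}, it also identifies the
objects $(L',b_L)$. This proves part (iii). \qed

\begin{thebibliography}{GPS2}

\bibitem[Abo]{Abo} M.~Abouzaid, \emph{A geometric criterion for
generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010),
191--240.

\bibitem[AGV]{AGV} M.~Abouzaid, Y.~Groman and U.~Varolgunes,
\emph{Fukaya category with supports}, arXiv:2609.35565.

\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string
analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010),
627--718.

\bibitem[CO]{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology
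and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. \textbf{18}
(2018), 1953--2130.

\bibitem[Fuk]{Fuk} K.~Fukaya, \emph{$SO(3)$-Floer homology of
3-manifolds with boundary 1}, arXiv:1506.01435.

\bibitem[Gao1]{Gao1} Y.~Gao, \emph{Functors of wrapped Fukaya categories
from Lagrangian correspondences}, arXiv:1712.00225.

\bibitem[Gao2]{Gao2} Y.~Gao, \emph{Lagrangian correspondences and the
generalized Viterbo restriction functor}, arXiv:2011.05536.

\bibitem[GPS1]{GPS1} S.~Ganatra, J.~Pardon and V.~Shende,
\emph{Covariantly functorial wrapped Floer theory on Liouville sectors},
Publ. Math. IH\'ES \textbf{131} (2020), 73--200.

\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon and V.~Shende,
\emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math.
Soc. \textbf{37} (2024), 499--635.

\bibitem[LNS]{LNS} W.~Li, D.~Nadler and V.~Shende, \emph{Microsheaf
composition of Lagrangian correspondences}, arXiv:2511.19814.

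\bibitem[Sei]{Sei} P.~Seidel, \emph{Fukaya categories and
Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

\bibitem[Sik]{Sik} J.-C.~Sikorav, \emph{Some properties of holomorphic
curves in almost complex manifolds}, in Holomorphic curves in symplectic
geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem[Syl]{Syl} Z.~Sylvan, \emph{Orlov and Viterbo functors in
partially wrapped Fukaya categories}, arXiv:1908.02317.

\bibitem[Vit]{Vit} C.~Viterbo, \emph{Functors and computations in Floer
homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999),
985--1033.

\bibitem[WW]{WW} K.~Wehrheim and C.~Woodward, \emph{Pseudoholomorphic
quilts}, J. Symplectic Geom. \textbf{13} (2015), 849--904.

\end{thebibliography}

\end{document}
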